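\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title[Semi-ampleness for log canonical 3-folds]{A short proof of semi-ampleness for log canonical 3-folds in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single short proof of Waldron's two theorems on good log minimal models of log canonical $3$-folds in characteristic $p>5$, for real boundaries and over a base. The passage from klt to log canonical pairs rests on an elementary extension theorem: if $T$ is an effective Cartier divisor and $\LL(-T)$ is semi-ample, then every section of $\LL|_T$ has a Frobenius power which extends.
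\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Unless we say otherwise, the ground field $k$ is algebraically closed and has characteristic $p>5$.

Waldron \cite{Wal} extended the log minimal model program (LMMP) for $3$-folds over $k$ from klt pairs (\cite{Keel}, \cite{HX}, \cite{Bir}, \cite{BW}) to log canonical pairs. His contractions and flips come from the two main theorems of that paper, and our purpose is to give a simpler proof of both.

\begin{thm}[Big log divisors, {\cite[1.1]{Wal}}]\label{main1}
Let $f:X\to Z$ be a projective contraction, where $(X,B)$ is a projective log canonical $3$-fold pair over $k$ and $B$ is an $\R$-boundary. If $K_X+B$ is nef and big over $Z$, then it is semi-ample over $Z$.
\end{thm}

\begin{thm}[Big boundary divisors, {\cite[1.2]{Wal}}]\label{main2}
Let $(X,B)$ be a projective log canonical $3$-fold pair over $k$ with $\R$-boundary, $f:X\to Z$ a projective contraction, and $A$ an $\R$-divisor which is big and semi-ample over $Z$. If $K_X+B+A$ is nef over $Z$, then it is semi-ample over $Z$.
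\end{thm}

In \cite{Wal} these are proven one after the other by means of Keel's theorem. That theorem is only useful for big divisors, and it requires control of the exceptional locus. So one descends to the ample model of a perturbed divisor, distinguishes cases according to the dimension of this model, and follows the exceptional locus back up to a dlt model. We replace all of this by the following statement, which involves neither bigness nor exceptional loci.

\begin{thm}[Extension]\label{extension}
Let $W$ be a proper scheme over any field of characteristic $p>0$. Let $T$ be an effective Cartier divisor and $\LL$ a line bundle on $W$ such that $\LL(-T)$ is semi-ample.
\begin{enumerate}
\item For each $s\in H^0(T,\LL|_T)$ there is a power $q$ of $p$ such that $s^q$ extends to a section of $\LL^q$ on $W$.
\item If $\LL|_T$ is globally generated, then $\LL$ is semi-ample.
\end{enumerate}
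\end{thm}

The extension is given by an explicit formula, and the only input is the finiteness of coherent cohomology. To apply it, start from a dlt pair $(Y,B)$ with $L=K_Y+B$ nef and $S=\rddown{B}$. An $L$-trivial klt LMMP ends either with a fibration whose base is dominated by $S$, which is the easy case, or with a model where $L-tS$ is semi-ample for all small $t>0$. Abundance for surfaces provides sections of multiples of $L$ along the boundary, and Theorem \ref{extension} extends them. This proves Theorems \ref{main1} and \ref{main2} at once.

The results we quote are listed in Section \ref{sec-prelim}. Apart from a classical connectedness theorem of Grothendieck, they are all inputs to \cite{Wal} as well, and we use nothing proven in \cite{Wal}. Besides Keel's theorem and its variant \cite[7.1]{BW}, our deduction does without the termination theorem \cite[1.6]{Wal} (which rests on ACC for log canonical thresholds), the log canonical cone theorem \cite[1.7]{Wal}, and the normality of log canonical centres of dlt pairs. The simplification concerns the step from klt to log canonical pairs; the klt theory is taken as it stands.

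The plan of lowering the boundary, running a crepant LMMP and restricting to the reduced part is that of \cite{Wal} and of Nakamura and Witaszek \cite{NW}, who work over $\overline{\mathbb F}_p$. It goes back to \cite{KMM} in characteristic zero. We make the LMMP crepant by using lengths of extremal rays as in \cite[3.1]{NW}, where the argument is attributed to Kawamata; see also \cite[3.8]{BW}. Using the $S_2$-fication of the boundary is Waldron's idea. We shorten that step by a local connectedness argument, for which compare \cite[2.1]{HW} on plt centres. When $\LL(-T)$ is ample, Theorem \ref{extension} is the Frobenius argument in \cite[\S1]{Keel}, and when $\LL(-T)$ and $\LL|_T$ are trivial it is contained in Totaro's \cite[4.1]{Tot}. Its proof borrows the additive polynomials which Hochster and Huneke \cite{HH}, Huneke and Lyubeznik \cite{HL} and Bhatt \cite{Bha} use to kill cohomology on finite covers, although no cover is needed here.

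Hashizume, Nakamura and Tanaka \cite[1.4]{HNT} generalised Theorems \ref{main1} and \ref{main2} to perfect fields and quasi-projective bases, but their proof quotes both theorems. The recent work \cite{BWX} on abundance relies in turn on \cite{HNT}.

After the preliminaries, we prove Theorem \ref{extension} in Section \ref{sec-extension} and treat the reduced boundary in Section \ref{sec-restriction}. Theorems \ref{main1} and \ref{main2} are deduced in Section \ref{sec-good}.

\section{Preliminaries}\label{sec-prelim}

We use the terminology of \cite{BW} and \cite{Kol}. In particular varieties are quasi-projective, so the base $Z$ of a projective contraction from a projective variety is projective, as it is in \cite{Wal}. The Picard number of $Y$ is written $\rho(Y)$.

\subsection{Descent of semi-ampleness}

\begin{prop}[{\cite[1.4, 2.10]{Keel}}]\label{descent}
Let $g:V'\to V$ be a morphism of projective $k$-schemes. Assume that $g$ is either a finite universal homeomorphism, or a surjection of varieties with $V$ normal. Then a line bundle on $V$ is semi-ample if its pullback to $V'$ is.
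\end{prop}

\subsection{Non-normal surfaces}

A reduced projective scheme $S$ of pure dimension $2$ has an \emph{$S_2$-fication} $\pi:\tilde S\to S$ \cite[5.10--11]{EGA}. Here $\tilde S$ is reduced, $S_2$ and of pure dimension $2$, and $\pi$ is finite, surjective, and an isomorphism outside finitely many closed points. We will study $\pi$ using Grothendieck's connectedness theorem.

\begin{prop}[{\cite[XIII, 2.1]{SGA}}]\label{connected}
If $(R,\mathfrak m)$ is a complete noetherian local domain of dimension at least $3$ and $x\in\mathfrak m$, then the punctured spectrum of $R/(x)$ is connected.
\end{prop}

A scheme is \emph{demi-normal} if it is $S_2$ and its codimension $1$ points are regular or nodes. Let $\Delta\geq 0$ be a $\Q$-divisor on such a scheme $S$, with no component in the singular locus. The pair $(S,\Delta)$ is \emph{slc} if $K_S+\Delta$ is $\Q$-Cartier and the normalisation of $S$ is log canonical for the sum of the conductor and the transform of $\Delta$.

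\begin{thm}[{\cite{Tan-slc}}]\label{slc}
If $(S,\Delta)$ is a projective slc surface pair over $k$ with $\Q$-boundary and $K_S+\Delta$ is nef, then $K_S+\Delta$ is semi-ample.
\end{thm}

\subsection{The klt LMMP}

\begin{thm}[{\cite[1.1, 1.2, 1.6]{BW}}]\label{klt}
Let $(Y,\Delta)$ be a projective $\Q$-factorial dlt $3$-fold pair over $k$.
\begin{enumerate}
\item The cone $\overline{NE}(Y)$ is generated by its $(K_Y+\Delta)$-non-negative part and its $(K_Y+\Delta)$-negative extremal rays. Each such ray is spanned by a curve $C$ with $(K_Y+\Delta)\cdot C\geq -6$.
\item Suppose $(Y,\Delta)$ is klt and $Y\to V$ is a projective contraction. If $D$ is nef$/V$ and $D-(K_Y+\Delta)$ is ample$/V$, then $D$ is semi-ample$/V$.
\item If $(Y,\Delta)$ is klt, then some $(K_Y+\Delta)$-MMP terminates, with a log minimal model or a Mori fibre space.
\end{enumerate}
\end{thm}

As usual, (2) shows that a $\Q$-divisor which is trivial on a negative extremal ray of a klt pair is $\Q$-linearly equivalent to a pullback under the contraction of that ray. The steps in (3) preserve $\Q$-factoriality and the klt property. Flips preserve $\rho$ and divisorial contractions lower it.

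\subsection{Changing the model and the boundary}

\begin{prop}[{\cite[1.6]{Bir}}]\label{dlt}
Every log canonical $3$-fold pair $(X,B)$ over $k$ has a \emph{dlt model}. This is a projective birational morphism $h:W\to X$ such that the pair defined by $K_W+B_W=h^*(K_X+B)$ is $\Q$-factorial and dlt, and every $h$-exceptional prime divisor has coefficient $1$ in $B_W$.
\end{prop}

The last two results are needed only for the formal reductions in Subsection \ref{sub-general}.

\begin{prop}[{\cite[Theorem 1]{Tan-pert}}]\label{perturb}
Let $(X,B)$ be a projective log canonical $3$-fold pair over $k$ and $D$ a semi-ample $\R$-divisor. Then $(X,B+D')$ is log canonical for some $0\leq D'\sim_\R D$.
\end{prop}

\begin{prop}[{\cite[3.8]{BW}}]\label{polytope}
Fix a reduced divisor on a projective $\Q$-factorial klt $3$-fold $X$ over $k$. The boundaries $\Delta$ supported on it for which $(X,\Delta)$ is log canonical and $K_X+\Delta$ is nef form a rational polytope.
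\end{prop}

\section{Extension}\label{sec-extension}

The obstruction to extending $s$ need not be killed by Frobenius. However, it always satisfies a monic additive equation, and this is enough.

\begin{proof}[Proof of Theorem \ref{extension}]
Put $\MM=\LL(-T)$, and let $\sigma$ be the section of $\OO_W(T)$ defining $T$. Choose $m>0$ and global sections $x_1,\dots,x_d$ which generate $\MM^m$. These make $\bigoplus_{n\geq0}\MM^n$ a finite module over the polynomial algebra $\OO_W[x_1,\dots,x_d]$, that is, a coherent sheaf on $W\times\mathbb A^d$. As $W\times \mathbb A^d\to\mathbb A^d$ is proper,
$$N=\bigoplus_{n\geq 0}H^1(W,\MM^n)$$
is finite over the polynomial ring in the $x_i$. In particular $N$ is a noetherian graded module over $\bigoplus_{n\geq 0}H^0(W,\MM^n)$.

Take a finite affine open cover $\{U_i\}$ of $W$ and lift $s$ to sections $s_i\in\LL(U_i)$. Then
$$s_i-s_j=\sigma\xi_{ij}$$
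for a \v Cech cocycle $(\xi_{ij})$ with values in $\MM$. For every $l\geq0$ the powers $(\xi_{ij}^{p^l})$ form a cocycle with values in $\MM^{p^l}$. Since $N$ is noetherian, the class of one of these cocycles lies in the submodule generated by the earlier ones. Taking homogeneous parts, we find $q=p^e$ and sections $r_l\in H^0(W,\MM^{q-p^l})$ and $u_i\in\MM^q(U_i)$ with
$$\xi_{ij}^q-\sum_{l<e}r_l\,\xi_{ij}^{p^l}=u_i-u_j.$$
Now set
$$v_i=s_i^q-\sum_{l<e}r_l\,\sigma^{q-p^l}s_i^{p^l}-\sigma^qu_i\ \in\ \LL^q(U_i).$$
Because Frobenius is additive,
$$v_i-v_j=\sigma^q\Big(\xi_{ij}^q-\sum_{l<e}r_l\,\xi_{ij}^{p^l}-(u_i-u_j)\Big)=0.$$
So the $v_i$ glue to a section $v$ of $\LL^q$. Every term of $v_i$ after the first is divisible by $\sigma$, hence $v|_T=s^q$. This proves (1).

For (2), apply (1) to finitely many generators of $\LL|_T$. We obtain $q$ such that $\LL^q$ has no base point on $T$. The sections $\sigma^mx_i$ of $\LL^m$ have no common zero outside $T$. Therefore $\LL^{qm}$ is globally generated.
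\end{proof}

\begin{rem}
In (2) it is not enough for $\LL|_T$ to be semi-ample. Totaro \cite{Tot} gives a curve $T$ with torsion normal bundle on a smooth projective surface for which $\OO(T)$ is not semi-ample. This is why Section \ref{sec-good} uses $L-tS$ for arbitrarily small $t$.
\end{rem}

\section{Restriction}\label{sec-restriction}

The sections to be extended come from the next result, which is \cite[1.3]{Wal}. In the proof below we need to know the singularities of the boundary only in codimension $1$.

\begin{prop}\label{restriction}
Suppose that $(W,B)$ is a projective $\Q$-factorial dlt $3$-fold pair with $\Q$-boundary, and that $K_W+B$ is nef. Then the restriction of $K_W+B$ to $S=\rddown{B}$ is semi-ample.
\end{prop}

\begin{proof}
Let $\pi:\tilde S\to S$ be the $S_2$-fication and $x\in S$ a closed point. As $W$ is a normal variety, $\widehat\OO_{W,x}$ is a domain of dimension $3$. As $S$ is $\Q$-Cartier, it is set-theoretically defined near $x$ by one equation. So the punctured spectrum of $\widehat\OO_{S,x}$ is connected by Proposition \ref{connected}. But $\pi$ identifies it with the disjoint union of the non-empty punctured spectra of the rings $\widehat\OO_{\tilde S,y}$ for $y\in\pi^{-1}(x)$. Hence $x$ has only one pre-image. Thus $\pi$ is finite and bijective with trivial residue field extensions, so it is a universal homeomorphism.

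Next let $\eta$ be the generic point of a curve in $S$. If this curve is not a log canonical centre, then $(W,B)$ is plt at $\eta$, and $S$ is regular at $\eta$ by the theory of surface pairs \cite[2.31, 3.35]{Kol}. If it is a log canonical centre, then by the definition of dlt, near $\eta$ the variety $W$ is smooth and $B=S$ consists of two smooth components meeting transversally. In that case $S$ has a node at $\eta$, and the residue map $\omega_W(S)|_S\to\omega_S$ is an isomorphism there.

It follows that $\tilde S$ is demi-normal, and adjunction \cite[4.2, 4.5]{Kol} gives
$$K_{\tilde S}+\Delta\sim_\Q\pi^*\big((K_W+B)|_S\big),$$
where the different $\Delta$ is effective and has no component in the singular locus. The pair induced on the normalisation is the one given by adjunction from $(W,B)$, so it is log canonical by the easy direction of adjunction \cite[4.8]{Kol}. Thus $(\tilde S,\Delta)$ is slc. We conclude by Theorem \ref{slc} and Proposition \ref{descent}.
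\end{proof}

\section{Good log minimal models}\label{sec-good}

\subsection{The main case}

The bigness assumption below holds both when the log divisor is big and when the boundary is big.

\begin{prop}\label{core}
Let $(Y,B)$ be a projective $\Q$-factorial log canonical $3$-fold pair with $\Q$-boundary, and put $L=K_Y+B$ and $S=\rddown{B}$. Suppose that $(Y,B-S)$ is klt, $L$ is nef and $L+B$ is big. Then $L$ is semi-ample.
\end{prop}

\begin{proof}
We use induction on $\rho(Y)$.

\medskip
\textbf{Step 1}: Run an $L$-trivial LMMP.

Choose an integer $r>0$ such that
\begin{equation}\label{integral}
rL\cdot C\in\Z\quad\text{for every curve }C\subset Y,
\end{equation}
and put $\epsilon=1/(6r+1)$. The pair $(Y,B-\epsilon S)$ is klt, so by Theorem \ref{klt}(3) we may fix a terminating $(L-\epsilon S)$-MMP.

Suppose it begins with the contraction $g:Y\to V$ of a ray $R$. As $L$ is nef, we have $S\cdot R>0$ and $(L-S)\cdot R<0$. By Theorem \ref{klt}(1) for $(Y,B-S)$, the ray is spanned by a curve $C$ with $(L-S)\cdot C\geq-6$. Then
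$$0>(L-\epsilon S)\cdot C=(1-\epsilon)L\cdot C+\epsilon(L-S)\cdot C\geq 6\epsilon\,(rL\cdot C-1).$$
By \eqref{integral} this forces $L\cdot C=0$. Hence $L\sim_\Q g^*D$ for a $\Q$-Cartier divisor $D$ on $V$.

Assume $g$ is birational. Let $Y\bir Y'$ be the divisorial contraction or flip, and mark transforms on $Y'$ with a prime. Both $L$ and $L'$ are pulled back from $V$, so the map is crepant for $(Y,B)$. Thus $(Y',B')$ is log canonical, $L'$ is nef, and $L'$ is semi-ample if and only if $L$ is. The map is also a step of an $(L-S)$-MMP, so $(Y',B'-S')$ is klt. Finally $L'+B'$ is big, being the pushforward of a big divisor. So $(Y',B')$ satisfies the hypotheses of the proposition.

If the step is divisorial we are done by induction. If it is a flip, then \eqref{integral} holds on $Y'$ with the same $r$. Indeed, in dimension $3$ a flip is an isomorphism over the complement of a finite subset of $V$. So a curve on $Y'$ is either contracted over $V$, and has $L'$-degree zero, or is the birational transform of a curve on $Y$, and has the same degree as that curve. The same reasoning therefore applies to the next step of the LMMP.

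Replacing $Y$ by the last model, we may now assume one of the following:
\begin{itemize}
\item[(a)] There is a Mori fibre space $g:Y\to V$ with $L\sim_\Q g^*D$, such that $S$ is positive on the contracted curves.
\item[(b)] $L-\epsilon S$ is nef.
\end{itemize}

\medskip
\textbf{Step 2}: Restrict to the boundary.

Let $h:W\to Y$ be a dlt model, so that $h^*L=K_W+B_W$. Choose $n>0$ with $nS$ Cartier, and let $T$ be the effective Cartier divisor $h^*(nS)$. Each component of $T$ is either exceptional or the transform of a component of $S$, so $T_{\rm red}\subset\rddown{B_W}$. By Proposition \ref{restriction}, $h^*L$ is semi-ample on $T_{\rm red}$. By Proposition \ref{descent} it is semi-ample on $T$.

This already settles case (a). There $S$ meets every fibre of $g$, so some component of $T$ surjects onto the normal variety $V$. The pullback of $D$ to this component is semi-ample. Hence $D$ is semi-ample by Proposition \ref{descent}, and so is $L$.

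\medskip
\textbf{Step 3}: Extend from the boundary in case (b).

We first check that $L-tS$ is semi-ample for every rational $t\in(0,\epsilon]$. It is nef because $L$ and $L-\epsilon S$ are. Write $L+B\sim_\Q H+E$ with $H$ ample and $E\geq0$. The pair $(Y,B-tS)$ is klt, and its boundary has the same support as $B$. So for small rational $\delta>0$ the divisor
$$\Gamma=B-tS+\delta(E-B-tS)$$
is effective and $(Y,\Gamma)$ is klt. Since
$$(1+\delta)(L-tS)-(K_Y+\Gamma)=\delta(L+B-E)\sim_\Q\delta H,$$
Theorem \ref{klt}(2) shows that $L-tS$ is semi-ample.

By Step 2 there is an integer $a\geq n/\epsilon$ such that $aL$ is Cartier and $\OO_W(ah^*L)|_T$ is globally generated. We have just seen that
$$ah^*L-T=a\,h^*\Big(L-\frac naS\Big)$$
is semi-ample. By Theorem \ref{extension}(2), $h^*L$ is semi-ample, and therefore so is $L$.
\end{proof}

\subsection{Real boundaries and the relative case}\label{sub-general}

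The remaining reductions are standard. We carry them out once, for a statement which contains both main theorems.

\begin{thm}\label{general}
Let $(X,B)$ be a projective log canonical $3$-fold pair with $\R$-boundary, and $f:X\to Z$ a projective contraction such that $L=K_X+B$ is nef$/Z$. Suppose that $L+G$ is big$/Z$ for some $\R$-Cartier divisor $G\geq0$ with $\Supp G\subset\Supp B$. Then $L$ is semi-ample$/Z$.
\end{thm}

\begin{proof}
The hypotheses pass to a dlt model $h:W\to X$, with $h^*G$ in place of $G$, because every exceptional divisor appears in $B_W$. The conclusion descends from $W$ to $X$. So in each step below we may assume that $(X,B)$ is $\Q$-factorial and dlt. In particular $X$ and $(X,B-\rddown{B})$ are klt. Moreover $L+B$ is then big$/Z$: if $c>0$ satisfies $G\leq cB$, then
$$(1+c)(L+B)=(L+G)+cL+\big((1+c)B-G\big)$$
is the sum of a big$/Z$, a nef$/Z$ and an effective divisor.

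\medskip
\textbf{Step 1}: $Z$ is a point and $B$ is rational.

This follows from Proposition \ref{core}.

\medskip
\textbf{Step 2}: $Z$ is a point.

Apply Proposition \ref{polytope} to $\Supp B$, and intersect the polytope with a small rational cube around $B$. This expresses $B$ as a convex combination of $\Q$-boundaries $B_j$ close to $B$, with $(X,B_j)$ log canonical and $K_X+B_j$ nef. Since $K_X+2B$ is big and bigness is an open condition, we may assume each $K_X+2B_j$ is big. By Step 1 with $G=B_j$, each $K_X+B_j$ is semi-ample. Hence so is $L$.

\medskip
\textbf{Step 3}: $Z$ is arbitrary.

Let $H$ be an ample Cartier divisor on $Z$, and choose an integer $m\geq 6$ such that $L+G+mf^*H$ is big. A curve $C$ with $L\cdot C<0$ is not contracted by $f$, so $mf^*H\cdot C\geq6$. Theorem \ref{klt}(1) now shows that $L+mf^*H$ is nef. By Proposition \ref{perturb} there is $0\leq H'\sim_\R mf^*H$ with $(X,B+H')$ log canonical. Step 2 applies to this pair with the same $G$. So $L+mf^*H$ is semi-ample, and $L$ is semi-ample$/Z$.
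\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $G=0$ in Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $H$ is sufficiently ample on $Z$, then $A+f^*H$ is semi-ample. Proposition \ref{perturb} gives $0\leq A'\sim_\R A+f^*H$ with $(X,B+A')$ log canonical. Now $K_X+B+A'$ is nef$/Z$ and $A'$ is big$/Z$, so Theorem \ref{general} applies to $(X,B+A')$ with $G=A'$. As $A'\sim_\R A$ over $Z$, the divisor $K_X+B+A$ is semi-ample$/Z$.
\end{proof}

\end{document}
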